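\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Sharp embeddings of ellipsoids with a finite third axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact symplectic embedding capacity of an ellipsoid $E(1,a,b,\dots)$ of dimension $2n\ge 8$, for almost every $a$ and all sufficiently large $b$. The target is either a union of two cylinders or, for $a>2+\sqrt3$, the stabilized ellipsoid $E(2,3)\times\R^{2n-4}$. The answer is a Farey staircase in the first three axes, and it is determined by the Ekeland--Hofer capacities of the ellipsoid. The optimal embeddings are obtained by folding the complement of the target.
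\end{abstract}
\maketitle

\section{Introduction}

Hind and Kerman constructed their cylinders in \cite{hkc} in order to obstruct embeddings of ellipsoids into $B^4\times\R^{2n-4}$, see \cite{hk}. Later work has concentrated on the limit in which the third axis of the ellipsoid is infinite, see for example \cite{ch,chs}. In that limit McDuff and Siegel solved the problem for the ball and for several del Pezzo surfaces, \cite{ms2}. Beyond an initial staircase, they found enough rational curves to show that Hind's folding from \cite{hi} is optimal.

When the third axis is finite, only finitely many of these curves keep their full strength, and the obstructions fall below the folding bound. The purpose of this paper is to construct embeddings which meet them.

\subsection{The Setting}
On $\C^n$ we use the coordinates $\mu_j=\pi|z_j|^2$ and $\theta_j\in\R/\Z$. We write
$$E(a_1,\dots,a_n)=\Big\{\sum\mu_j/a_j\le1\Big\},$$
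and $D(R)$ is the closed disc of area $R$. For a symplectic manifold $X$, let $cX$ denote the same manifold with its form multiplied by $c$. We consider four targets of dimension four:
\begin{itemize}
\item the union of two cylinders $Z=\{\mu_1<1\}\cup\{\mu_2<1\}\subset\C^2$,
\item the ellipsoid $E(2,3)$,
\item the three point blowup $Y$ of $\mathbb{CP}^2$ with $[\omega]=c_1$,
\item the ball $B=E(3,3)$.
\end{itemize}
Given $1\le a\le b\le b_4\le\dots\le b_n$, set
$$c_X=\inf\big\{c \mid E(1,a,b,b_4,\dots,b_n)\text{ embeds symplectically in }cX\times\R^{2n-4}\big\}.$$
Let $\mathcal A_k$ be the $k$-th smallest positive integer multiple of an axis of this ellipsoid, counted with repetition. This is its $k$-th Ekeland--Hofer capacity, \cite{eh}. For an irrational ellipsoid it is the period of the Reeb orbit of Conley--Zehnder index $n-1+2k$. Finally, set
\begin{equation}\label{F}
F(a,b)=\max_{i,j\in\Z_{\ge1}}\frac{\min(i,\,ja,\,b)}{i+j}.
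\end{equation}
The maximum is attained at a coprime pair. For irrational $a$ it is strictly less than the folding value $a/(a+1)$, to which it converges as $b\to\infty$.

\subsection{The Results}

\begin{question}\label{q}
What is the value of $c_X$ when $b$ is finite?
\end{question}

\noindent{\bf Answer 1.} {\it The terms of \eqref{F} are obstructions.} This is a consequence of known results, which we recall in Section \ref{obs}.

\begin{theorem}[\cite{gh,ms1,ms2}]\label{lower}
We have $c_Z\ge\sup_k \mathcal A_k/(k+1)\ge F(a,b)$. For coprime $i,j$, the inequality $c_X\ge\min(i,ja,b)/(i+j)$ also holds
\begin{enumerate}
\item for $X=E(2,3)$ and $X=Y$, if $i/j>2+\sqrt3$;
\item for $X=B$, if $i/j>(7+3\sqrt5)/2$, $j>1$ and $3$ divides $i+j$.
\end{enumerate}
\end{theorem}

\noindent{\bf Answer 2.} {\it For typical long ellipsoids there are no other obstructions.} Call $a$ \emph{Diophantine} if there is a $\gamma_0>0$ such that
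$$|i-ja|\ge\gamma_0(|i|+|j|)^{-3/2}\quad\text{for all nonzero }(i,j)\in\Z^2.$$
Almost every number is Diophantine, and by Roth's theorem so is every algebraic irrational. Our main result is the following.

\begin{theorem}\label{main}
For every Diophantine $a>1$ there is a number $b_0$ such that the following hold for all $b\ge b_0$, all $n\ge4$ and all $b_4,\dots,b_n\ge b$.
\begin{enumerate}
\item $c_Z=F(a,b)=\sup_k \mathcal A_k/(k+1)$.
\item If $a>2+\sqrt3$, then $c_{E(2,3)}=c_Y=F(a,b)$.
\item $c_B\le F(a,b)$. Equality holds if $a>(7+3\sqrt5)/2$ and the maximum in \eqref{F} is attained at a coprime pair with $i+j$ divisible by $3$.
\end{enumerate}
\end{theorem}

The graph of $F$ has three kinds of faces, one for each entry of the minimum in \eqref{F}. Its inner corners are indexed by pairs of Farey neighbors. The same corners occur in the work of Jankins and Neumann on rotation numbers, \cite{jn}, although we make no use of this. Theorem \ref{main} is proved by embedding the ellipsoids at these corners.

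\begin{theorem}\label{corner}
Let $p,q,p',q'$ be positive integers with $pq'-p'q=1$ and $q\le p'$, and put $m=p+q$, $m'=p'+q'$. Suppose that every nonzero $(i,j)\in\Z^2$ satisfies
\begin{equation}\label{D}
q|i|\ge16(p+p')\qquad\text{or}\qquad q|iq'-jp'|\ge4p'.
\end{equation}
Then for all $c>1$ and $R>0$ there is a symplectic embedding
$$E\Big(\frac{m'}{p'},\,\frac mq,\,m+m'\Big)\times D(R)\hookrightarrow cZ\times\R^4.$$
\end{theorem}

None of the three axes can be lengthened. This follows from Theorem \ref{lower} applied to the pairs $(p',q')$, $(p,q)$ and $(p+p',q+q')$.

These results fall short of a complete answer to Question \ref{q}. We do not treat $n=3$, or the corners at which \eqref{D} fails, or the remaining faces for the ball.

\subsection{Structure}
Section \ref{reduction} derives Theorem \ref{main} from Theorem \ref{corner}, and Section \ref{construction} proves Theorem \ref{corner}.

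Several of our tools adapt earlier ideas. Slitting a disc is Traynor's trick, \cite{tr,sc}. Using an extra plane to separate the sheets of an immersion goes back to Guth and Hind, \cite{gu,hi}. Lemma \ref{link} is related to the flexibility of Lagrangian tori found by Hind--Opshtein and Hind--Zhang, \cite{ho,hz}, and Lemma \ref{sheet} uses the mechanism behind Chekanov's tori, \cite{che}. The new step is to apply such moves to the complement of the target, within the reduced spaces of a circle action.

\section{Proof of Theorem \ref{main}}\label{reduction}

\subsection{The Plan}
In addition to Theorems \ref{lower} and \ref{corner} we need two propositions.

\begin{proposition}\label{farey}
If $a$ is Diophantine, $b$ is sufficiently large and $n\ge4$, then $c_Z\le F(a,b)$.
\end{proposition}

\begin{proposition}\label{fold}
For $\lambda>1$, every compact subset of $Z\times\R^2$ embeds symplectically in $\lambda E(2,3)\times\R^2$.
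\end{proposition}

The ellipsoid $E(2,3)$ and the toric surface $Y$ have the same negative weight expansion, $(3;1,1,1)$. Hence $\lambda E(2,3)$ embeds in $Y$ for every $\lambda<1$, see \cite{chmp}. Also $E(2,3)\subset B$. The two propositions therefore give
$$\max(c_Y,c_B)\le c_{E(2,3)}\le c_Z\le F(a,b).$$
As $b\to\infty$ we have $F(a,b)\to a/(a+1)$, so the maximizing pairs in \eqref{F} satisfy $i/j\to a$ and $j\to\infty$. Theorem \ref{lower} then supplies the opposite inequalities, and Theorem \ref{main} follows.

\subsection{The obstructions}\label{obs}
Let $\Omega\subset\R^n_{\ge0}$ be a compact region with convex complement $\Theta$. The Gutt--Hutchings capacities are monotone under symplectic embeddings of star-shaped domains. By \cite[Theorem 1.14]{gh}, the $k$-th capacity of $\mu^{-1}(\Omega)$ is
$$\max\Big\{\inf_{\Theta}\,\langle v,\cdot\rangle \;\Big|\; v\in\Z^n_{>0},\ \textstyle\sum v_l=k+n-1\Big\}.$$
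For our ellipsoid this equals $\mathcal A_k$, and $v=(i,j,1,\dots,1)$ gives $\mathcal A_{i+j-1}\ge\min(i,ja,b)$.

Now take the convex hull of $(c,c,0,\dots,0)$ and the $n$ points at distance $R$ along the axes, and let $\bar\Theta$ be its sum with $\R^n_{\ge0}$. The $k$-th capacity of the corresponding domain is at most $c(k+1)$. For large $R$ its interior contains any given compact subset of $cZ\times\R^{2n-4}$. This proves the first assertion of Theorem \ref{lower}.

Next suppose that a del Pezzo surface $X$ with $[\omega]=c_1$ contains a rational algebraic curve of Chern number $i+j$ with an $(i,j)$ cusp. Then every ellipsoid $E(a_1,\dots,a_n)$ with increasing axes which embeds in $X\times\R^{2n-4}$ satisfies $\min(ia_1,ja_2,a_3)\le i+j$. This is Theorem A of \cite{ms1}, together with the remark following it and Corollary F, with $\R^{2n-4}$ replaced by a large torus. The curves required for (1) and (2) are provided by \cite{ms2}. For $Y$ see Theorem F there and the remark following it, and for $\mathbb{CP}^2$ see Theorem B. \qed

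\subsection{Proof of Proposition \ref{farey}}
Write $F=F(a,b)$. The open interval $I=(F/a,\,1-F)$ contains $1/(a+1)$. If $j/(i+j)\in I$, then $\min(i,ja)>F(i+j)$, and so \eqref{F} gives $i+j\ge b/F$.

Let $q/m<q'/m'$ be the two neighbors of $1/(a+1)$ among the reduced fractions with denominator less than $b/F$. Put $p=m-q$, $p'=m'-q'$ and $M=m+m'$. Neither fraction lies in $I$, and since they are Farey neighbors we have $pq'-p'q=1$ and $M\ge b/F$. For large $b$ all four integers are positive, and
$$F^{-1}E(1,a,b)\subset E(m'/p',\,m/q,\,M).$$
Exchanging $z_1$ and $z_2$ preserves $Z$. It replaces $(p,q,p',q')$ by $(q',p',q,p)$, and $a$ by the Diophantine number $1/a$. We may therefore assume $q\le p'$, and by Theorem \ref{corner} it remains to verify \eqref{D} for large $M$.

Below, implied constants depend only on $a$. Both $p/q$ and $p'/q'$ tend to $a$, and
$$q'(p-qa)+q(q'a-p')=1$$
with both terms positive. The Diophantine condition gives $q'\lesssim m^{3/2}$ and $q\lesssim (m')^{3/2}$. Hence $p,q,p',q'\gtrsim M^{2/3}$. If $(i,j)\ne0$ violates both inequalities in \eqref{D}, then $|i|,|j|\lesssim M^{1/3}$ and
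$$M^{-1/2}\lesssim|i-ja|\le\frac{|iq'-jp'|+|j|(q'a-p')}{q'}\le\frac{4p'+|j|}{qq'}\lesssim M^{-2/3}.$$
This is impossible for large $M$. \qed

\subsection{Two elementary lemmas}

\begin{lemma}\label{slit}
For $R,\eta>0$ there is a Hamiltonian isotopy $\sigma_s$, $s\in[0,1]$, of $\C$ such that $\pi|\sigma_s(\zeta)|^2\le\pi|\zeta|^2+\eta$ on $D(R)$, and $\sigma_1(D(R))$ is disjoint from the ray $[0,\infty)$.
\end{lemma}

\begin{proof}
Fix a small $\eta'>0$. Choose $g\colon\R/\Z\to\R$ with $g(0)=0$, $g'(0)=R+1$ and $g'\ge-\eta'$. Choose $\chi\colon[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[\eta',\infty)$. The Hamiltonian flow
$$\dot\mu=-\chi(\mu)g'(\theta),\qquad\dot\theta=\chi'(\mu)g(\theta)$$
increases $\mu$ at a rate of at most $\eta'$ and preserves the ray. At time one, the image of $D(R)$ misses the part of the ray where $\mu\ge\eta'$. Now translate by $-\sqrt{\eta'/\pi}$.
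\end{proof}

\begin{lemma}\label{stack}
Let $C$ be a compact metric space, let $f\colon C\to\R^l$ be continuous and locally injective, and let $H\colon C\to\R$ be continuous with $(f,H)$ injective. Given $R$, the map $(u,\xi)\mapsto(f(u),\xi+NH(u))$ is injective on $C\times[-R,R]$ for all large $N$.
\end{lemma}

\begin{proof}
The pairs $u\ne u'$ with $f(u)=f(u')$ form a compact set. On it $|H(u)-H(u')|$ has a positive lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{fold}}
Apply Lemma \ref{slit} to $z_1$ and $z_2$. It then suffices to embed $U\times(0,1)^2\times[-R,R]^2\subset T^*U\times\R^2$, where $\epsilon>0$ is small and
$$U=\{u\in(0,R)^2\mid\min(u_1,u_2)<1-2\epsilon\}.$$
Let $\Omega$ be the moment triangle of $E(2,3)$ and let $o=(1,1)$. The triangle $\Omega-o$ has integral vertices and contains $0$ in its interior. So every nonzero $v\in\Z^2$ has maximum at least $1$ on it.

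Round its corners to get a smooth convex body containing $\lambda^{-1/2}(\Omega-o)$. Let $\gamma$ be a regular periodic parametrization of the boundary with $\gamma(t)=(-1,t)$ for $|t|\le\epsilon$. For large $N_0$ we claim that, for all $t$ and all nonzero $v\in\Z^2$,
\begin{equation}\label{alt}
|\langle v,\gamma(t)\rangle|\ge1/\lambda\qquad\text{or}\qquad2\epsilon N_0|\langle v,\gamma'(t)\rangle|\ge1.
\end{equation}
Since $\gamma$ and $\gamma'$ are independent, only finitely many $v$ need to be considered. Wherever $\langle v,\gamma'\rangle=0$, convexity gives $|\langle v,\gamma\rangle|\ge\lambda^{-1/2}>1/\lambda$. The claim follows by compactness.

Assume also that $2\epsilon N_0\ge1$, and put $\delta=\epsilon/(3N_0)$. Choose smooth nondecreasing functions $t$ and $\beta$ such that
\begin{itemize}
\item $t(s)=0$ for $s\le1-2\delta$, $\ t'\le N_0$, and $t'(s)=N_0$ for $s\ge1-\delta$;
\item $\beta(s)=s$ for $s\le1-\delta$, and $\beta(s)=1$ for $s\ge1+\delta$.
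\end{itemize}
Define $f\colon\bar U\to\Omega$ to be the identity where $u_1,u_2\le1-\epsilon$. Where $u_2\ge1-\epsilon$ set
$$f(u)=(1,\beta(u_2))+(1-u_1)\,\gamma(t(u_2)).$$
Where $u_1\ge1-\epsilon$ use the same formula with the roles of the coordinates exchanged, and with a parametrization of the same boundary curve which equals $(t,-1)$ for $|t|\le\epsilon$.

The map $f$ is an immersion which takes $U$ into $\inte\Omega$. Moreover,
\begin{equation}\label{expand}
|\lambda\,df^Tv|_\infty\ge1\quad\text{for all nonzero }v\in\Z^2.
\end{equation}
For $u_2\ge1+\delta$ this follows from \eqref{alt}. For $1-\epsilon\le u_2\le1+\delta$ it follows from
$$df^Tv=\big(v_1-tv_2,\ (\beta'+(1-u_1)t')v_2\big),\qquad\beta'+(1-u_1)t'\ge1.$$
The other arm of $U$ is treated in the same way.

Let $H(u)=\chi(u_2)-\chi(u_1)$, where $\chi$ is smooth, vanishes on $[0,1-\epsilon]$ and is strictly increasing afterwards. Then $(f,H)$ is injective on $\bar U$. The cotangent lift of $(u,\xi_1)\mapsto(\lambda f(u),\xi_1+NH(u))$ induces the symplectic immersion
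$$(u,\theta,\xi_1,\xi_2)\mapsto\big(\lambda f(u),\ (\lambda\,df^T)^{-1}(\theta-N\xi_2\,dH)\bmod\Z^2,\ \xi_1+NH(u),\ \xi_2\big)$$
into $\inte(\lambda\Omega)\times T^2\times\R^2\subset\lambda E(2,3)\times\R^2$. For large $N$, Lemma \ref{stack} shows that the image of a point determines $u$, $\xi_1$ and $\xi_2$. By \eqref{expand} it then determines $\theta\in(0,1)^2$. \qed

\section{Folding the Complement}\label{construction}

We now prove Theorem \ref{corner}. Write $E$ for the six-dimensional ellipsoid in its statement. Fix $0<\lambda<\lambda'<1$ and a small $\epsilon>0$, and let
$$K=\{\mu_1,\mu_2\ge1+\epsilon\}\subset\C^3$$
be the complement of $(1+\epsilon)Z\times\C$. After rescaling, it is enough to embed $\lambda E\times D(R)$ in $(\C^3\smallsetminus K)\times\R^2$ for every $R$.

We will move $K$ off $\lambda E$. In the reduced spaces of a suitable circle action, $K$ is a thickened circle. We translate it toward the third axis, where there is room outside $E$, and we cancel the flux of the translation by twisting along a solid torus which links it. This solid torus does not always fit in $\C^3$. We therefore work in a larger manifold $\Pi$, whose extra sheet is absorbed by the factor $\R^2$.

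\subsection{A circle action}
Put $P=p+p'$, $Q=q+q'$ and $M=m+m'=P+Q$. Then
$$pQ-qP=q'P-p'Q=Pm'-Mp'=Qm-Mq=1.$$
Applying \eqref{D} to $(p,q)$ and $(p',q')$ gives
\begin{equation}\label{big}
\min(p,p')\ge16P/q,\qquad\text{and hence}\qquad q\ge32.
\end{equation}
Set
$$\ell=\frac{p'}{m'}\mu_1+\frac qm\mu_2+\frac1M\mu_3,\qquad W=P\mu_1+Q\mu_2+\mu_3-M.$$
Then $E=\{\ell\le1\}$, and
\begin{equation}\label{hole}
M(\ell-1)=W-\frac{\mu_1}{m'}-\frac{\mu_2}m.
\end{equation}
At the vertices of the moment simplex of $E$, the function $W$ takes the values $-M$, $1/p'$, $1/q$ and $0$. As $q\le p'$, there is a $w_1<1/q$ with $W\le w_1$ on $\lambda E$.

The function $W$ generates a circle action. On the reduced space at level $W=w$ we have action-angle coordinates
$$x=(\mu_1,\mu_2),\qquad\vartheta=(\theta_1-P\theta_3,\ \theta_2-Q\theta_3)\in T^2,$$
in which $\mu_3$ becomes $h=M+w-Px_1-Qx_2$. We use the point and the vectors
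$$o=(1,1),\qquad e=(-q,p),\qquad e'=(q',-p'),\qquad d=\frac{p'e+pe'}P=\Big(\frac1P,0\Big).$$
We have $h(o)=w$, and adding any of $e$, $e'$, $d$ decreases $h$ by $1$. A \emph{core circle} is a circle $\{x\}\times\{\langle e,\vartheta\rangle=\text{const}\}$, oriented in the class $(p,q)$. The \emph{action} of a loop in $\R^2\times T^2$ is the integral of $\langle x,d\vartheta\rangle$.

\subsection{Linking solid tori}

\begin{definition}
A compact convex set $A\subset\{x_2\le0\}$ is \emph{admissible} if it contains $\pm d$ and $\max_A\langle v,\cdot\rangle\ge1$ for every nonzero $v\in\Z^2$ with $\langle v,e\rangle\le0$. We then put $\Gamma(A)=\conv(A\cup\{e\})$.
\end{definition}

Convex Minkowski combinations of admissible sets are admissible. The set $\Gamma(A)$ contains $0$ in its interior, and every nonzero $v\in\Z^2$ has maximum at least $1$ on it.

\begin{lemma}\label{link}
Let $A$ be admissible, let $g\in\R^2$ and $w>0$, and put $\Delta=g+w\Gamma(A)$. Let $C$ be a compact subset of
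$$\{(x,\vartheta)\in\inte\Delta\times T^2\mid x_2>g_2,\ \langle e,\vartheta\rangle\ne0\text{ in }\R/\Z\}.$$
There is a smooth family of symplectic embeddings $\tau_r$, $r\in\R$, of a neighborhood of $C$ into $\inte\Delta\times T^2$, such that $\tau_0$ is the inclusion and $\tau_r$ adds $r$ to the action of each core circle in $C$.

Suppose that $g$, $w$ and the support function of $A$ depend smoothly on parameters in a compact set, and that the total space of the sets $C$ is compact. Then $\tau_r$ can be chosen to depend smoothly on these parameters.
\end{lemma}

\begin{proof}
Fix a small $\delta_0>0$. By mollifying the support function of $\Gamma(A)$, choose a smooth convex body $\Gamma'$ with
$$(1-\delta_0)\Gamma(A)\subset\Gamma'\subset\inte\Gamma(A).$$
Let $\gamma\colon\R/\Z\to\partial\Gamma'$ be a parametrization. Let $n(t)$ be the conormal determined by $\langle n,\gamma'\rangle=0$ and $\langle n,\gamma\rangle=1$. Put $\mathcal R=[\delta_0w,w]\times[\delta_0,1-\delta_0]$ and define
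$$S\colon\R/\Z\times\mathcal R\to\inte\Delta\times T^2,\qquad S(t,\rho,\phi)=\big(g+\rho\gamma(t),\ \phi\,n(t)\big).$$

\emph{$S$ is an embedding.} Its first component determines $t$ and $\rho$. If two values of $\phi$ had the same image, then $v=\kappa\,n(t)$ would be integral for some $0<\kappa\le1-2\delta_0$. But then $\kappa=\max_{\Gamma'}\langle v,\cdot\rangle\ge1-\delta_0$.

\emph{The boundary of $S$ misses $C$.} For small $\delta_0$ this is clear on the sides $\rho=\delta_0w$ and $\rho=w$. A boundary point of $\Gamma(A)$ with $x_2>0$ is either $e$ or an interior point of a segment from $e$ to $A$. Every supporting line at such a point therefore passes through $e$. Hence $\langle n(t),e\rangle\to1$ as $\delta_0\to0$, uniformly over the projection of $C$ to $\R^2$. Over this projection $\langle e,\vartheta\rangle$ is thus close to an integer on the two remaining sides, whereas on $C$ it is bounded away from the integers. The same observation shows that every core circle in $C$ meets $S$ exactly once, transversally and always with the same sign.

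Since $\langle n',\gamma\rangle=0$, the map $S$ pulls $\langle x-g,d\vartheta\rangle$ back to $\rho\,d\phi$. By the coisotropic neighborhood theorem, $S$ extends to a symplectic embedding of
$$\big([-\delta_1,\delta_1]\times\R/\Z\times\mathcal R,\ d\xi\wedge dt+d\rho\wedge d\phi\big)$$
into $\inte\Delta\times T^2$. For small $\delta_1$, the image $\mathcal L$ of $[-\delta_1,\delta_1]\times\R/\Z\times\partial\mathcal R$ misses $C$.

Let $\chi$ be a function of integral $1$ supported in $(-\delta_1,\delta_1)$. Extended by the identity, the maps
$$(\xi,t,\rho,\phi)\mapsto(\xi,\,t\pm r\chi(\xi),\,\rho,\phi)$$
form a symplectic flow $\tau_r$ on $(\inte\Delta\times T^2)\smallsetminus\mathcal L$. Up to sign it is generated by the closed form $\chi(\xi)d\xi$, whose period on a loop is the intersection number of the loop with $S$. With the appropriate sign, $\tau_r$ has the required effect on actions.

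In a compact family the constants $\delta_0$ and $\delta_1$ can be chosen uniformly. The mollification and the Moser argument behind the neighborhood theorem both depend smoothly on parameters.
\end{proof}

\subsection{Three polygons}
Put $L=q/16$ and
$$A_0=\conv\{e',\,d,\,-Ld\},\qquad A_1=A_2=\conv\Big\{\frac q{4p'}e',\,Ld,\,-Ld\Big\}.$$

\begin{lemma}\label{adm}
These sets are admissible.
\end{lemma}

\begin{proof}
They lie in $\{x_2\le0\}$ and contain $\pm d$. Let $v=(i,j)\ne0$ satisfy $\langle v,e\rangle\le0$. We have
$$i=P\langle v,d\rangle=p'\langle v,e\rangle+p\langle v,e'\rangle.$$
If $\langle v,e'\rangle\le0$, then $i\le-\min(p,p')$, and \eqref{big} gives $\langle v,-Ld\rangle\ge1$. Otherwise $\langle v,e'\rangle=iq'-jp'\ge1$, which settles $A_0$. For $A_1$, the first alternative in \eqref{D} says that $|\langle v,Ld\rangle|\ge1$, and the second that $\langle v,\frac q{4p'}e'\rangle\ge1$.
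\end{proof}

For $0<w\le1/q$ define
$$g^0=o,\qquad g^1=\Big(1,\ 1-\frac{(L-1)w}Q\Big),\qquad g^2=w\Big(q,\frac q4\Big),\qquad\Delta_k=g^k+w\Gamma(A_k).$$
We regard $\ell$ as a function of $x$ and $w$ by means of \eqref{hole}.

\begin{lemma}\label{poly}
The following hold for $0<w\le1/q$.
\begin{enumerate}
\item $\conv(\Delta_0\cup\Delta_1)\subset\{x_1\ge0,\ 0\le h\le\frac18\}$, and $\Delta_1\subset\{x_2\ge\frac12\}$.
\item At every point of $\conv(\Delta_0\cup\Delta_1)$ with $x_2=h$ we have $\ell\ge1$.
\item $\conv(\Delta_1\cup\Delta_2)\subset\{x_1,x_2,h\ge0,\ x_2+h\ge\frac12\}$.
\item On $\Delta_2$ we have $\ell\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=1-(L-1)w/Q\ge\frac{15}{16}$. In the coordinates $(x_2,h)$, the polygon $\Delta_0$ is the convex hull of
$$T=(1-p'w,0),\quad(1+pw,0),\quad(1,(L+1)w),$$
and $\Delta_1$ is the convex hull of
$$(\alpha+pw,(L-1)w),\quad(\alpha,0),\quad(\alpha,2Lw),\quad\Big(\alpha-\frac{qw}4,\Big(L-\frac q{4p'}\Big)w\Big).$$
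All these points have $x_1\ge1-qw\ge0$ and $0\le h\le qw/8$. All except $T$ have $x_2\ge\frac12$. This proves (1).

Write a point as in (2) in the form $(1-t)T+tT'$, where $x_2(T')\ge\frac12$ and $h(T')\le qw/8$. The equation $x_2=h$ gives $(1-t)(p'w-1)\ge3t/8$. Hence $\eta=w-1/p'$ is nonnegative, and
$$p'\eta\ge t\Big(\frac38+p'\eta\Big)\ge\frac38\,t\,p'w.$$
It follows that $x_2=h\le tqw/8\le q\eta/3$. Also $x_1\le(M+w)/P=m'/p'+\eta/P$. Thus
$$\frac{x_1}{m'}+\frac{x_2}m\le\frac1{p'}+\frac\eta{Pm'}+\frac\eta3\le w,$$
and (2) follows from \eqref{hole}.

In the coordinates $x$, the polygon $\Delta_2$ is the convex hull of
$$w\Big(0,\,p+\frac q4\Big),\qquad w\Big(q\pm\frac LP,\,\frac q4\Big),\qquad w\Big(q+\frac{qq'}{4p'},\,0\Big).$$
These points lie in the closed positive quadrant. Since $q\le p'$, $L/P\le\frac1{16}$ and $q/m<q'/m'$, each satisfies $x_1/m'+x_2/m\le w$. This proves (4). Finally $h(g^2)\ge3Q/4$, so $h\ge3Q/4-Lw\ge1$ on $\Delta_2$. Together with (1) this gives (3).
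\end{proof}

Let $\mathcal I=[M\epsilon/2,\,1/q]$. By (2) and compactness we can fix $0<\delta<\frac18$ such that, for all $w\in\mathcal I$,
\begin{equation}\label{gate}
\ell>\lambda'\quad\text{on}\quad\conv(\Delta_0\cup\Delta_1)\cap\{x_2-h=\delta\}.
\end{equation}

\subsection{An extra sheet}
When $w>1/p'$, the vertex $T$ has $\mu_2<0$. We now enlarge $\C^3$ to make room for it. Let
$$V=\C\times T^*S^1\times\inte D(\tfrac16),$$
with coordinates $(z_1;\mu_2,\theta_2;z_3)$, where now $\mu_2\in\R$. We identify $V\cap\{\mu_2>0\}$ with an open subset of $\C^3$. Put $\nu=\mu_2-\mu_3$ and
$$J=\{\nu=\delta,\ \mu_3<\tfrac16,\ \ell>\lambda'\},\qquad U_1=\C^3\smallsetminus\bar J,\qquad U_2=\{\nu\ne\delta\}\cup J\subset V.$$
Define $\Pi$ by gluing the open sets $U_1$ and $U_2$ along $\{\nu>\delta,\ \mu_3<\frac16\}$ only. The symplectic form, the functions $\mu_j$ and the action of $T^3$ are defined on $\Pi$. Both $\lambda E$ and $K$ are subsets of $U_1$.

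\begin{lemma}\label{sheet}
The space $\Pi$ is Hausdorff, and every compact subset of $(\Pi\smallsetminus K)\times\R^2$ embeds symplectically in $(\C^3\smallsetminus K)\times\R^2$.
\end{lemma}

\begin{proof}
We first construct a symplectic embedding $\psi\colon V\to\C^3$ which is the inclusion on $\{\nu\ge\delta\}$ and maps $\{\nu\le\delta\}$ into $\{\mu_2<1\}$. Use the symplectic coordinates $z_1$, $(\nu,\theta_2)$ and $\zeta=e^{2\pi i\theta_2}z_3$.

Let $G_s$ generate the isotopy of Lemma \ref{slit} with $R=\eta=\frac16$. Let $\kappa(\nu)\in[0,1]$ be smooth, equal to $1$ for $\nu\le\delta/2$ and to $0$ for $\nu\ge\delta$. The time-one map of $\kappa(\nu)G_{s\kappa(\nu)}(\zeta)$ preserves $\nu$ and acts on $\zeta$ by $\sigma_{\kappa(\nu)}$. On the image of $\{\nu\le\delta/2\}$ we have $0<\mu_3\le\frac13$, and the angle $\phi$ of $\zeta$ is a smooth function with values in $(0,1)$. There we apply the further symplectic map
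$$(\nu,\theta_2,\mu_3,\phi)\mapsto(\nu,\ \theta_2-\beta'(\nu)\phi,\ \mu_3+\beta(\nu),\ \phi).$$
Here $\beta$ is smooth, vanishes for $\nu\ge\delta/4$, and satisfies $0\le\beta-\max(0,-\nu)\le\delta$. The composition $\psi$ maps $\{\nu\le\delta\}$ into $\{0<\mu_2\le\frac13+2\delta\}$, as required.

Let $\iota\colon\Pi\to\C^3$ be the inclusion on $U_1$ and $\psi$ on $U_2$. Let $H$ be zero on $U_1$, and on $U_2$ let it be a smooth function of $\nu$ which is positive for $\nu<\delta$ and zero otherwise. The symplectic immersion $\iota$ is injective on $\{H=0\}=U_1\cup J$ and on $\{H>0\}$. So $(\iota,H)$ is injective, and in particular $\Pi$ is Hausdorff. Also $\iota^{-1}(K)=K$.

The flow $\varphi^t$ of $H$ moves points within their $T^3$-orbits. Hence it preserves every invariant compact set $C\subset\Pi\smallsetminus K$. With the appropriate sign, the map
$$(u,\xi_1,\xi_2)\mapsto\big(\iota(\varphi^{\pm N\xi_2}(u)),\ \xi_1+NH(u),\ \xi_2\big)$$
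is symplectic, being the composition of $\iota\times\mathrm{id}$ with a time-one map of $\pm N\xi_2H$. By Lemma \ref{stack} it is injective on $C\times[-R,R]^2$ for large $N$.
\end{proof}

\subsection{The isotopy}
By Lemma \ref{sheet}, the next result completes the proof of Theorem \ref{corner}, since $\Phi^{-1}$ embeds $\lambda E$ in $\Pi\smallsetminus K$.

\begin{proposition}
There is a compactly supported Hamiltonian diffeomorphism $\Phi$ of $\Pi$ with $\Phi(K)\cap\lambda E=\emptyset$.
\end{proposition}

\begin{proof}
Let $K'=\{\mu_1,\mu_2\ge1+\epsilon/2\}$. Write $\Pi_w$, $K'_w$ and $K_w$ for the reductions of $\Pi$, $K'$ and $K$ at $W=w$. The set $K'_w$ is empty for $w<M\epsilon/2$. For $w\in\mathcal I$ it lies over a possibly degenerate triangle with one side on $\{h=0\}$, so it retracts onto a circle. This circle is an orbit of
$$y=p(x_1-1)+q(x_2-1).$$
We construct an isotopy $j_{w,s}$ of symplectic embeddings of a neighborhood of $K'_w$ into $\Pi_w$, smooth in $w\in\mathcal I$, in two steps.

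\medskip
\noindent{\bf Step 1.} \emph{Pushing off $\{h=0\}$.}
Since $pQ-qP=1$, the functions $(y,h)$ are integral affine coordinates. They identify the part of the reduction of $\C^3$ where $x_1,x_2>0$ with an open subset of $T^*S^1\times\C$. Here $y$ is the fiber coordinate of $T^*S^1$, and the coordinate $\zeta\in\C$ has $\pi|\zeta|^2=h$ and angle $-\langle e,\vartheta\rangle$.

Apply the isotopy of Lemma \ref{slit} to $\zeta$, with $R=1$ and $\eta<\epsilon/(2p)$. Since $x_2-1=p(w-h)-Py$, the image of $K'_w$ stays over
$$\{y>0,\ x_2>1,\ h\ge0\}\subset o+w\conv\{0,e,d\}.$$
On this set $x_1>0$ and $h\le w$, so the image stays in the reduction of $U_1\cap U_2$. The final image $C_w$ lies over the interior of the triangle $o+w\conv\{0,e,d\}$, and $\langle e,\vartheta\rangle\ne0$ on it. The orbits of $y$ in $C_w$ are core circles.

\medskip
\noindent{\bf Step 2.} \emph{Translating without flux.}
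Let $(g,A)$ move linearly from $(g^0,A_0)$ to $(g^1,A_1)$, and then to $(g^2,A_2)$. By Lemma \ref{adm}, $A$ is always admissible. Translate $C_w$ by $g-o$ in the $x$-plane. The translate satisfies the hypothesis of Lemma \ref{link}, and the action of its core circles has changed by $\langle g-o,(p,q)\rangle$. Follow the translation by $\tau_r$, with $r=-\langle g-o,(p,q)\rangle$. This gives an isotopy which starts at the inclusion of $C_w$, keeps the action of the generating circle constant, and has image over the interior of $g+w\Gamma(A)$.

We must check that this isotopy takes place in $\Pi_w$. On the first segment, $g+w\Gamma(A)\subset\conv(\Delta_0\cup\Delta_1)$. By Lemma \ref{poly}(1) and \eqref{gate}, the image lies in the reduction of $U_2$. On the second segment, $g+w\Gamma(A)\subset\conv(\Delta_1\cup\Delta_2)$. Since $\mu_2+\mu_3<\frac12$ on $\bar J$, Lemma \ref{poly}(3) shows that the image lies in the reduction of $U_1$. At the junction it lies over $\Delta_1$, where $\nu\ge\frac38$ and $\mu_3\le\frac18$, and there $U_1$ and $U_2$ are identified.

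\medskip
Concatenate the two steps smoothly to obtain $j_{w,s}$, $s\in[0,1]$. The first step is Hamiltonian and the second has zero flux on $H_1(K'_w)$. So the isotopy is generated on $j_{w,s}(\inte K'_w)$ by functions depending smoothly on $w$ and $s$.

Choose a function of $(\mu_1,\mu_2)$ which is supported in $\inte K'$ and equals $1$ near $K$. Transport it by $j_{w,s}$ and use it to cut off the generating functions. We obtain compactly supported Hamiltonians $G_{w,s}$ on $\Pi_w$ whose flows agree with $j_{w,s}$ on $K_w$. They vanish for $w$ near $M\epsilon/2$, and the circle acts freely over their supports.

Let $\kappa(w)\in[0,1]$ be smooth, equal to $1$ for $w\le w_1$ and to $0$ near $1/q$. The functions $\kappa(w)G_{w,s\kappa(w)}$, extended by zero for $w\notin\mathcal I$, lift to a smooth, compactly supported, circle-invariant Hamiltonian on $\Pi$. Let $\Phi$ be its time-one map.

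The map $\Phi$ preserves $W$. At each level $w\le w_1$ it moves $K$ into the part of $U_1$ lying over $\Delta_2$, which is disjoint from $\lambda E$ by Lemma \ref{poly}(4). The levels $w>w_1$ do not meet $\lambda E$. Hence $\Phi(K)\cap\lambda E=\emptyset$.
\end{proof}

\end{document}
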